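\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness of discontinuous viscosity solutions]
{A short proof of uniqueness for discontinuous viscosity solutions of first order Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_t+H(u_x)=0$ in one space dimension, with $H$ bounded and Lipschitz continuous. Bertsch, Smarrazzo, Terracina and Tesei proved that initial data with finitely many jumps determine a unique viscosity solution of the Cauchy problem and of the singular Neumann problems, and they described how the jumps evolve. We give a short, self-contained proof of their whole theorem. Near a jump we compare a subsolution with the {\it translates} of a supersolution, so that only the classical comparison principle in a cone of dependence is needed. The Neumann conditions are treated as additional jumps. The argument also yields uniqueness for all initial data with finite one-sided limits at every point.
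\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The comparison principle for first order Hamilton-Jacobi equations (\cite{CL,CEL}) extends to semicontinuous sub- and supersolutions, and Perron's method produces solutions from discontinuous data (\cite{I2}). These two facts do not add up to well-posedness. At an initial jump the upper envelope of one solution lies above the lower envelope of another, so a direct comparison bounds their difference only by the size of the jump. Uniqueness can indeed fail for nonconvex Hamiltonians which depend on space or time (\cite{BSS,GS}), and other concepts of solution have been designed for discontinuous data (e.g., \cite{BJ,CS,GS}).

A positive result was obtained by Bertsch, Smarrazzo, Terracina and Tesei (\cite[Theorem 3.4]{BSTT1}) for the equation
\begin{equation}\label{hj}
u_t+H(u_x)=0
\end{equation}
in one space dimension, under the sole assumption
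\begin{equation}\tag{$H_1$}
H\in W^{1,\infty}(\R).
\end{equation}
They showed that a piecewise continuous initial function with finitely many jumps determines at most one viscosity solution. This holds on the real line, and also on intervals with the singular Neumann conditions $u_x=\pm\infty$. Moreover, the jumps do not move, no new ones appear, and their size decays at an explicit rate. The theorem underlies the correspondence between \eqref{hj} and measure-valued solutions of conservation laws established in \cite{BSTT2}.

The proof in \cite{BSTT1}, which is the only one we know, cuts the domain along the jumps. It shows that each jump survives for a while, and that during this time the solution satisfies a singular Neumann condition on both sides of it. It then invokes a comparison theorem for the Neumann problems, and restarts whenever a jump closes. That comparison theorem is the hard part: it needs relaxed inequalities at the boundary, and a doubling of variables with an exponent tending to $1$ and a scale adapted to the oscillation of $H$ at infinity.

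Our aim is to prove the same theorem without these steps. Let $U$ be a subsolution and $V$ a supersolution with the same initial function, which jumps upward at $c$. The inequality $U\le V$ fails at $(c,0)$, but for $t=0$ and $x,y$ close to $c$ we do have
\begin{equation}\label{idea}
U(x,t)\le V(y,t)+o(1)\qquad\text{if }x<y.
\end{equation}
The proof consists of three observations.
\begin{itemize}
\item[(1)] Translates of $V$ are supersolutions. Hence the classical comparison principle propagates \eqref{idea} in a cone of dependence, whether or not the jump survives.
\item[(2)] In \eqref{idea} we may let $x$ and $y$ tend to $c$ from the {\it same} side. Thus the traces of $U$ and $V$ are ordered on each side of the line $x=c$. Since $H$ is bounded, this holds uniformly in time, and the classical comparison principle gives $U\le V$ off the line.
\item[(3)] A singular Neumann condition is exactly what is needed to extend $U$ and $V$ across the boundary with a large jump.
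\end{itemize}
The viscosity inequalities for two nonsmooth functions are combined only once, at interior points, in Lemma \ref{cone}. The Lipschitz bounds in time and the decay of the jumps follow from the same lemma. No result of \cite{BSTT1} is used.

Several ingredients are borrowed. Lemma \ref{cone} is the classical finite speed of propagation (\cite{CL,I1}), proved here for completeness. Displacing one of two solutions before comparing them is a familiar device: it is used for state constraints in \cite{So}, to exclude fattening of fronts in \cite{BSS}, and for monotone solutions of a parabolic equation in \cite[Section 4.1]{CHR}. From \cite{BSTT1} we take the bounds in Lemma \ref{time} and the idea of estimating a jump by steep planes. Extension of the data by large constants also appears there, in the existence proof. Our contribution is to use \eqref{idea} as the property which is preserved in time, and to draw from it the consequences (2) and (3).

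Finally, the argument compares arbitrary sub- and supersolutions, and a few more lines extend uniqueness to initial data with infinitely many jumps, such as all functions of locally bounded variation (Theorem \ref{regul}). Data with infinitely many jumps were proposed in \cite{BSTT1} as a subject for further work.

\section{Essential envelopes}\label{env}

Let $D$ be an open subset of $\R$ or $\R^2$, and let $z\in L^\infty_{\rm loc}(\overline D)$. Following \cite{BSTT1}, for $P\in\overline D$ we put
$$
z^*(P):=\lim_{r\to0^+}\ \esssup_{D\cap B_r(P)}z,\qquad
z_*(P):=\lim_{r\to0^+}\ \essinf_{D\cap B_r(P)}z .
$$
Directly from the definition, these functions are locally bounded in $\overline D$, $z^*$ is upper semicontinuous, $z_*$ is lower semicontinuous, and $z_*\le z^*$. Furthermore,
\begin{equation}\label{ae}
z_*\le z\le z^*\qquad\text{a.e.\ in }D.
\end{equation}
Indeed, outside a single null set, $z(P)$ lies between the essential infimum and supremum of $z$ over $D\cap B$ for every ball $B\ni P$ with rational center and radius.

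Let $\Omega$ be an open interval. We call $g\in L^\infty_{\rm loc}(\overline\Omega)$ {\it regulated} if its one-sided essential limits $g(c^\pm)$ exist at every $c\in\overline\Omega$ (at an endpoint, only the limit from inside). Then, for $c\in\Omega$,
\begin{equation}\label{reg}
\begin{gathered}
g^*(c)=\max\{g(c^-),g(c^+)\},\qquad g_*(c)=\min\{g(c^-),g(c^+)\},\\
\lim_{x\to c^\pm}g^*(x)=\lim_{x\to c^\pm}g_*(x)=g(c^\pm).
\end{gathered}
\end{equation}
In particular, for each $\eta>0$ the set $\{g^*-g_*>\eta\}$ is locally finite, and $g$ has at most countably many jumps.

\section{Definitions and results}\label{res}

\subsection{Definitions}
Let $0<T<\infty$, $-\infty\le a<b\le\infty$, $\Omega=(a,b)$ and $Q=\Omega\times(0,T)$. At each finite endpoint of $\Omega$ we prescribe one of the conditions $u_x=\infty$, $u_x=-\infty$. Equation \eqref{hj} in $Q$, together with these conditions, is called {\it problem $(N)$}. For $\Omega=\R$ it is the Cauchy problem.

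We divide the finite endpoints into two sets. The set $E_1$ contains $a$ if the condition there is $u_x=\infty$, and contains $b$ if the condition there is $u_x=-\infty$. The remaining finite endpoints form the set $E_2$.

\begin{definition}\label{defsol}
Let $u\in L^\infty_{\rm loc}(\overline Q)$. Below, $\varphi$ is any function of class $C^1$ near the point considered, and local extrema are relative to $\overline Q$.

\noindent $(i)$ $u$ is a {\it viscosity subsolution} of $(N)$ if
\begin{equation}\label{sub}
\varphi_t+H(\varphi_x)\le0
\end{equation}
at each local maximum point of $u^*-\varphi$ which belongs to $(\Omega\cup E_1)\times(0,T)$.

\noindent $(ii)$ $u$ is a {\it viscosity supersolution} of $(N)$ if
\begin{equation}\label{super}
\varphi_t+H(\varphi_x)\ge0
\end{equation}
at each local minimum point of $u_*-\varphi$ which belongs to $(\Omega\cup E_2)\times(0,T)$.

\noindent $(iii)$ $u$ is a {\it viscosity solution} of $(N)$ with initial function $u_0\in L^\infty_{\rm loc}(\overline\Omega)$ if it satisfies $(i)$ and $(ii)$, and
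$$
u^*(\cdot,0)=(u_0)^*,\qquad u_*(\cdot,0)=(u_0)_*\qquad\text{in }\overline\Omega .
$$
\end{definition}

\begin{remark}
This is the notion of \cite[Section 3.1]{BSTT1}, except that we do not need the boundary inequalities at $t=T$. The boundary conditions for supersolutions are printed there with $u^*$ in place of $u_*$; the intended form is the one above, as restated in \cite{BSTT2}.
\end{remark}

\subsection{Main results}
The hypothesis on the initial function is
\begin{equation}\tag{$H_2$}
\left\{
\begin{aligned}
&\text{there are points $a=x_0<x_1<\dots<x_{p+1}=b$ ($p\ge0$) such that}\\
&\text{$u_0$ agrees a.e.\ in $I_j:=(x_{j-1},x_j)$ with an element of $C(\overline I_j)$}\\
&\text{for $1\le j\le p+1$, and $u_0(x_j^+)\ne u_0(x_j^-)$ for $1\le j\le p$.}
\end{aligned}
\right.
\end{equation}
Closures are taken in $\R$ or $\R^2$. We write $Q_j:=I_j\times(0,T)$ and
$$
K:=\sup_\R\,(-H),\qquad k:=\inf_\R\,(-H),\qquad
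A_\pm:=\limsup_{q\to\pm\infty}H(q)-\liminf_{q\to\pm\infty}H(q).
$$
The following is \cite[Theorem 3.4]{BSTT1}, with claim $(b)$ spelled out as in the remark which follows it there.

\begin{theorem}\label{main}
Assume $(H_1)$ and $(H_2)$.

\noindent $(i)$ Any two viscosity solutions of $(N)$ with initial function $u_0$ coincide a.e.\ in $Q$.

\noindent $(ii)$ Such a solution $u$ has the following properties.
\begin{itemize}
\item[$(a)$] For $1\le j\le p+1$ there is $\tilde u_j\in C(\overline Q_j)$ with $u=\tilde u_j$ a.e.\ in $Q_j$.
\item[$(b)$] For $1\le j\le p$ let $J_j(t):=\tilde u_{j+1}(x_j,t)-\tilde u_j(x_j,t)$. There is a unique $\tau_j\in(0,T]$ such that $J_j\ne0$ in $[0,\tau_j)$ and, if $\tau_j<T$, $J_j=0$ in $[\tau_j,T]$.
\item[$(c)$] For $1\le j\le p+1$, $x\in\overline I_j$ and $0\le t_0<t_1\le T$,
\begin{equation}\label{lip}
k(t_1-t_0)\le\tilde u_j(x,t_1)-\tilde u_j(x,t_0)\le K(t_1-t_0).
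\end{equation}
\item[$(d)$] For $1\le j\le p$ and $0\le t_0<t_1<\tau_j$,
$$
|J_j(t_1)|\le|J_j(t_0)|-A_\pm(t_1-t_0)\qquad\text{if }\pm\big(u_0(x_j^+)-u_0(x_j^-)\big)>0 .
$$
\end{itemize}
\end{theorem}

The next result is not needed for Theorem \ref{main}, but comes from the same argument.

\begin{theorem}\label{regul}
Assume $(H_1)$ and let $u_0$ be regulated. Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of $(N)$ with
\begin{equation}\label{init}
u^*(\cdot,0)\le(u_0)^*,\qquad v_*(\cdot,0)\ge(u_0)_*\qquad\text{in }\overline\Omega .
\end{equation}
Then $u^*(x,t)\le v_*(x,t)$ for all $t\in[0,T)$ and all $x\in\Omega$ with $u_0(x^+)=u_0(x^-)$. In particular, $u\le v$ a.e.\ in $Q$.
\end{theorem}

Thus regulated initial data determine at most one solution, and ordered regulated data give ordered solutions. This contains \cite[Corollary 3.5]{BSTT1}, and no existence theorem is involved.

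\section{Comparison of sub- and supersolutions on the line}\label{comp}

Throughout, $(H_1)$ is assumed and $L>\|H'\|_\infty$ is fixed. By a {\it pair} $(U,V)$ we mean two locally bounded functions on $\R\times[0,T)$ such that:
\begin{itemize}
\item $U$ is upper semicontinuous, and \eqref{sub} holds at the local maximum points of $U-\varphi$ in $\R\times(0,T)$;
\item $V$ is lower semicontinuous, and \eqref{super} holds at the local minimum points of $V-\varphi$ in $\R\times(0,T)$.
\end{itemize}
No relation between $U$ and $V$ is assumed, and either one may be replaced by a translate in $x$. The reflection $x\mapsto-x$ turns a pair into a pair for the Hamiltonian $H(-q)$. It preserves $L$, $K$, $k$ and exchanges $A_+$ and $A_-$.

For $\xi\in\R$ and $0\le s<\theta<T$ we consider the triangle
$$
\Delta(\xi,s,\theta):=\{(x,t)\,:\,t\ge s,\ |x-\xi|<L(\theta-t)\}.
$$

\begin{lem}\label{cone}
Let $(U,V)$ be a pair, $I\subseteq\R$ a closed interval (possibly unbounded), and
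$$
G:=\{(x,t)\in\Delta(\xi,s,\theta):x\in I\},\qquad
\Gamma:=\{(x,t)\in G: t=s\text{ or }x\in\partial I\}.
$$
If $U-V\le m$ on $\Gamma$, then $U-V\le m$ in $G$.
\end{lem}

\begin{proof}
The function
$$
\phi(x,t):=\frac1{L(\theta-t)+(x-\xi)}+\frac1{L(\theta-t)-(x-\xi)}
$$
is positive in the triangle, blows up at its oblique sides, and satisfies $\phi_t>L|\phi_x|$. If the claim is false, then $\mu:=\sup_G(U-V-\ep\phi)>m$ for some $\ep>0$. Since $U$ and $V$ are bounded on $\overline G$, the upper semicontinuous function
$$
U(z)-V(z')-\ep\phi(z)-n|z-z'|^2,\qquad(z,z')\in G\times\overline G,
$$
attains its maximum at some $(z_n,z_n')$. The maximum is at least $\mu$, so $\ep\phi(z_n)+n|z_n-z_n'|^2$ is bounded. Along a subsequence, $z_n$ and $z_n'$ therefore converge to the same point $\bar z\in G$, and $(U-V)(\bar z)\ge\mu>m$ by semicontinuity. Hence $\bar z$ belongs to the open set $G\setminus\Gamma$, and so do $z_n$ and $z_n'$ for large $n$. Writing $(q,r):=2n(z_n-z_n')$, we get from \eqref{sub} and \eqref{super}
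$$
\ep\phi_t(z_n)+r+H\big(\ep\phi_x(z_n)+q\big)\le0\le r+H(q).
$$
It follows that $\phi_t(z_n)\le L|\phi_x(z_n)|$, a contradiction.
\end{proof}

\begin{lem}\label{time}
Let $(U,V)$ be a pair. For $x\in\R$ and $0\le s<t<T$,
$$
U(x,t)\le U(x,s)+K(t-s),\qquad V(x,t)\ge V(x,s)+k(t-s).
$$
\end{lem}

\begin{proof}
The function $(y,t')\mapsto n(y-x)^2+K(t'-s)$ is a classical supersolution of \eqref{hj}. Comparing $U$ with it by Lemma \ref{cone} in $\Delta(x,s,\theta)$, with $t<\theta<T$ and $I=\R$, we find
$$
U(x,t)-K(t-s)\le\sup_{|y-x|\le LT}\big[U(y,s)-n(y-x)^2\big].
$$
By upper semicontinuity the right-hand side tends to $U(x,s)$ as $n\to\infty$. For $V$ we use the subsolution $-n(y-x)^2+k(t'-s)$ in the same way.
\end{proof}

We now make \eqref{idea} precise.

\begin{definition}
Let $\sigma\in\{1,-1\}$. A pair $(U,V)$ is {\it $\sigma$-ordered at $(c,t)$} if for every $\ep>0$ there is $\delta>0$ such that
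\begin{equation}\label{ord}
U(x,t)\le V(y,t)+\ep\qquad\text{whenever }x,y\in(c-\delta,c+\delta)\text{ and }\sigma(y-x)>0.
\end{equation}
\end{definition}

If $U(c,t)\le V(c,t)$, then by semicontinuity the pair is $\sigma$-ordered at $(c,t)$ for both values of $\sigma$. In the other direction we have the following.

\begin{lem}\label{trace}
If $(U,V)$ is $\sigma$-ordered at $(c,t)$ for one value of $\sigma$, then
$$
\limsup_{x\to c^+}U(x,t)\le\liminf_{x\to c^+}V(x,t),\qquad
\limsup_{x\to c^-}U(x,t)\le\liminf_{x\to c^-}V(x,t).
$$
\end{lem}

\begin{proof}
By reflection we may take $\sigma=1$. In \eqref{ord}, let first $x\to c^+$ and then $y\to c^+$ to get the first inequality. For the second, let first $y\to c^-$ and then $x\to c^-$.
\end{proof}

The next proposition is the core of the paper.

\begin{prop}\label{key}
Let $(U,V)$ be a pair and $F\subset\R$ a finite set, with a sign $\sigma_c$ assigned to each $c\in F$. If the property
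\begin{equation}\tag{$P_t$}
\begin{cases}
U(x,t)\le V(x,t)&\text{for all }x\notin F,\\
(U,V)\text{ is $\sigma_c$-ordered at }(c,t)&\text{for all }c\in F
\end{cases}
\end{equation}
holds for $t=0$, then it holds for all $t\in[0,T)$.
\end{prop}

\begin{proof}
Fix $d>0$ such that distinct points of $F$ are at distance at least $d$. Suppose that $(P_s)$ holds, and let $s<\theta<T$ with $L(\theta-s)<d$. We show that $(P_t)$ holds for all $t\in[s,\theta)$. This suffices, since $d$ does not depend on $s$. Let $\ep>0$.

\smallskip
\noindent{\it Step 1: the points of $F$.} Let $c\in F$; by reflection we may take $\sigma_c=1$. The interval $B:=[c-L(\theta-s),c+L(\theta-s)]$ contains no other point of $F$, so the pair is $1$-ordered at $(x,s)$ for every $x\in B$. Since $B$ is compact, there is $h_0>0$ such that
$$
U(x,s)\le V(x+h,s)+\ep\qquad\text{for }x\in B,\ 0<h<h_0 .
$$
Lemma \ref{cone}, applied with $I=\R$ to $U$ and the translate $V(\cdot+h,\cdot)$, gives
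$$
U(x,t)\le V(x+h,t)+\ep\qquad\text{for }(x,t)\in\Delta(c,s,\theta),\ 0<h<h_0 .
$$
Each horizontal section of this triangle is a neighborhood of $c$. As $\ep$ is arbitrary, the pair is $1$-ordered at $(c,t)$ for all $t\in[s,\theta)$.

\smallskip
\noindent{\it Step 2: the other points.} Let $\xi\notin F$. Only finitely many of the times $s_i:=s+i\ep$ ($i=0,1,\dots$) lie in $[s,\theta)$. By Step 1 and Lemma \ref{trace}, there is $\delta\in(0,\dist(\xi,F))$ such that $(U-V)(x,s_i)\le\ep$ for all these $s_i$ whenever $\dist(x,F)=\delta$. By Lemma \ref{time},
$$
(U-V)(x,t)\le(1+K-k)\,\ep\qquad\text{if }\dist(x,F)=\delta,\ t\in[s,\theta).
$$
Let $I$ be the component of $\{x:\dist(x,F)\ge\delta\}$ which contains $\xi$. The last inequality holds for $x\in\partial I$, and $U(\cdot,s)\le V(\cdot,s)$ in $I$ by $(P_s)$. Lemma \ref{cone} in $\Delta(\xi,s,\theta)$ now gives $(U-V)(\xi,t)\le(1+K-k)\ep$ for $t\in[s,\theta)$, and we let $\ep\to0$.
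\end{proof}

\section{Decay of jumps}\label{dec}

To estimate an upward jump we compare with a steep plane, in a strip so thin that the plane rises by no more than the jump.

\begin{prop}\label{decay}
Let $(U,V)$ be a pair, $c\in\R$ and $0\le t_0<t_1<\theta<T$. Let $\alpha<\beta$ be continuous functions on $[t_0,\theta]$. Suppose that on this interval $U(c,\cdot)=\beta$ and $V(c,\cdot)=\alpha$, and that both $U(x,\cdot)$ and $V(x,\cdot)$ converge uniformly to $\alpha$ as $x\to c^-$ and to $\beta$ as $x\to c^+$. Then
$$
\beta(t_1)-\alpha(t_1)\le\beta(t_0)-\alpha(t_0)-A_+(t_1-t_0).
$$
\end{prop}

\begin{proof}
Fix $\eta>0$ with $\beta-\alpha\ge2\eta$. For $q>0$ let
$$
I:=[c-\eta/q,\,c+\eta/q],\qquad \ell(x,t):=q(x-c)-H(q)(t-t_0).
$$
The plane $\ell$ solves \eqref{hj}, so $(U,\ell)$ and $(\ell,V)$ are pairs. We write $o(1)$ for quantities which tend to $0$ as $q\to\infty$, uniformly for $x\in I$ and $t\in[t_0,\theta]$. For $Z:=U-\ell$ and $x\in I$,
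$$
Z(x,t)-Z(c,t)=
\begin{cases}
-q|x-c|+o(1)&\text{if }x>c,\\
q|x-c|-\big(\beta(t)-\alpha(t)\big)+o(1)&\text{if }x<c.
\end{cases}
$$
For $Z:=\ell-V$ the same formula holds with the two cases exchanged. For either choice of $Z$ we thus have
$$
Z(x,t)\le Z(c,t)+o(1)\quad(x\in I),\qquad
Z(x,t)\le Z(c,t)-\eta+o(1)\quad(x\in\partial I).
$$
Let $G:=\{(x,t)\in\Delta(c,t_0,\theta):x\in I\}$ and $m:=\sup_GZ<\infty$. Since $G$ contains $\{c\}\times[t_0,\theta)$, Lemma \ref{cone} yields
$$
m\le\max\{Z(c,t_0),\,m-\eta\}+o(1).
$$
For large $q$ it follows that $Z(c,t_1)\le m\le Z(c,t_0)+o(1)$. For the two choices of $Z$ this reads
\begin{align*}
\beta(t_1)-\beta(t_0)&\le-H(q)(t_1-t_0)+o(1),\\
\alpha(t_0)-\alpha(t_1)&\le H(q)(t_1-t_0)+o(1).
\end{align*}
Let $q\to\infty$ along a sequence realizing $\limsup_{q\to\infty}H(q)$ in the first line, and along one realizing $\liminf_{q\to\infty}H(q)$ in the second. Adding the results proves the claim.
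\end{proof}

\section{Proof of the main results}\label{proofs}

We first pass from problem $(N)$ to a pair on the whole line. For the Cauchy problem no extension is needed, and only claim $(ii)$ below has to be checked.

\begin{lem}\label{ext}
Let $u_0$ be regulated, and let $u$ and $v$ be a viscosity sub- and supersolution of $(N)$ which satisfy \eqref{init}. There are an extension $g$ of $u_0$ to $\R$, constant on each component of $\R\setminus\Omega$, and a pair $(U,V)$ such that:

\noindent $(i)$ $U=u^*$ and $V=v_*$ in $\Omega\times[0,T)$, and $U(\cdot,0)\le g^*$, $V(\cdot,0)\ge g_*$ in $\R$;

\noindent $(ii)$ $(U,V)$ is $\sigma$-ordered at $(c,0)$ whenever $\sigma\big(g(c^+)-g(c^-)\big)\ge0$.
\end{lem}

\begin{proof}
Choose $M$ such that $|u^*|,|v_*|\le M-T\|H\|_\infty$ on $(E_1\cup E_2)\times[0,T]$. On a component of $\R\setminus\Omega$ set $g=-M$ if its endpoint is in $E_1$, and $g=M$ if its endpoint is in $E_2$. Define
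$$
U:=\begin{cases}u^*&\text{if }x\in\Omega\cup E_1,\\ g(x)+kt&\text{otherwise,}\end{cases}
\qquad
V:=\begin{cases}v_*&\text{if }x\in\Omega\cup E_2,\\ g(x)+Kt&\text{otherwise.}\end{cases}
$$
By the choice of $M$, at a finite endpoint $U$ is the larger of $u^*$ and $g+kt$, and $V$ is the smaller of $v_*$ and $g+Kt$. Hence $U$ is upper semicontinuous and $V$ is lower semicontinuous. Claim $(i)$ follows from \eqref{init}.

Let $U-\varphi$ have a local maximum at $(x,t)$, with $t>0$. If $x\in\Omega\cup E_1$, then $U=u^*$ near $(x,t)$ in $\overline Q$, and \eqref{sub} holds by Definition \ref{defsol}. Otherwise $U(x,\cdot)$ is affine with slope $k$, so that $\varphi_t=k\le-H(\varphi_x)$ at $(x,t)$. The same reasoning applies to $V$, with $E_2$ and $K$. Thus $(U,V)$ is a pair.

For $(ii)$ we may take $\sigma=1$, so that $g_*(c)=g(c^-)$ and $g^*(c)=g(c^+)$. Let $x<y$ tend to $c$. By \eqref{reg} and semicontinuity,
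\begin{align*}
g^*(x)&=g_*(c)+o(1)\le g_*(y)+o(1)&&\text{if }x<c,\\
g^*(x)&\le g^*(c)+o(1)=g_*(y)+o(1)&&\text{if }x\ge c.
\end{align*}
Together with $(i)$ this gives \eqref{ord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Let $u,v$ be solutions with initial function $u_0$, and take $g,U,V$ from Lemma \ref{ext}. Let $F:=\{x_1,\dots,x_p\}\cup E_1\cup E_2$, and for $c\in F$ choose $\sigma_c$ with $\sigma_c(g(c^+)-g(c^-))\ge0$. Since $g^*=g_*$ outside $F$, property $(P_0)$ holds. By Proposition \ref{key}, $(P_t)$ holds for all $t\in[0,T)$. In particular,
\begin{equation}\label{uv}
u^*\le v_*\qquad\text{in }(\Omega\setminus F)\times[0,T).
\end{equation}
By \eqref{ae} we get $u\le v$ a.e.\ in $Q$, and by symmetry $u=v$ a.e.

\smallskip
$(ii)$ We apply the above with $v=u$.

{\it Claims $(a)$ and $(c)$.} By \eqref{uv}, $u^*=u_*$ in $I_j\times[0,T)$. This common value $\tilde u_j$ is continuous, equals $u$ a.e.\ by \eqref{ae}, and satisfies \eqref{lip} there by Lemma \ref{time}. The finite endpoints of $I_j$ belong to $F$. Hence, by $(P_t)$ and Lemma \ref{trace}, $\tilde u_j(\cdot,t)$ has finite limits at these endpoints for each $t<T$, and so extends continuously to $\overline I_j$. The bounds \eqref{lip} persist in the limit. They show that $\tilde u_j(\cdot,t)$ converges uniformly as $t\to T$, which defines $\tilde u_j(\cdot,T)$. The extended function is continuous in $x$ and satisfies \eqref{lip} in $\overline Q_j$, so it is jointly continuous.

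{\it Claims $(b)$ and $(d)$.} Let $c=x_j$, with $1\le j\le p$. By reflection we may assume $u_0(c^+)>u_0(c^-)$, so that $\sigma_c=1$. Put $\alpha:=\tilde u_j(c,\cdot)$ and $\beta:=\tilde u_{j+1}(c,\cdot)$. Then $J_j=\beta-\alpha$ is continuous and $J_j(0)>0$. Letting $x\to c^-$ and $y\to c^+$ in \eqref{ord}, we see that $J_j\ge0$. Since the line $x=c$ is a null set, the definition of the envelopes gives $u^*(c,\cdot)=\beta$ and $u_*(c,\cdot)=\alpha$. By $(a)$, Proposition \ref{decay} applies and shows that
\begin{equation}\label{J}
J_j(t_1)\le J_j(t_0)-A_+(t_1-t_0)\qquad\text{whenever $J_j>0$ in }[t_0,t_1]\subset[0,T).
\end{equation}
Let $\tau_j>0$ be the first zero of $J_j$ in $[0,T)$, or $\tau_j=T$ if there is none. Then \eqref{J} gives $(d)$. Suppose that $J_j(t_1)>0$ for some $t_1\in(\tau_j,T)$. Letting $t_0$ decrease to the last zero of $J_j$ before $t_1$, we obtain $J_j(t_1)\le0$ from \eqref{J}, a contradiction. So $J_j=0$ in $[\tau_j,T]$ if $\tau_j<T$. The uniqueness of $\tau_j$ is clear, and $(b)$ is proved.
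\end{proof}

It remains to allow infinitely many jumps. We absorb the small ones in a constant, and the distant ones in a function which vanishes on a large compact set.

\begin{proof}[Proof of Theorem \ref{regul}]
Take $g,U,V$ from Lemma \ref{ext}, and fix $\eta>0$ and $R>LT$. Choose a nondecreasing $\chi\in C^1(\R)$ which vanishes on $(-\infty,R]$ and satisfies $\chi(|x|)\ge g^*(x)-g_*(x)$ for $|x|\ge R+1$. The function
$$
\psi(x,t):=\eta+\chi(|x|+Lt)
$$
is positive and of class $C^1$ in $\R\times[0,T)$, and $\psi_t=L|\psi_x|$. Hence $(U-\psi,V)$ is a pair. By Lemma \ref{ext} it satisfies $(P_0)$ with the finite set
$$
F:=\{x:\ |x|\le R+1,\ g^*(x)-g_*(x)>\eta\},
$$
where $\sigma_c$ is the sign of $g(c^+)-g(c^-)$. By Proposition \ref{key},
$$
U(x,t)\le V(x,t)+\eta\qquad\text{if }x\notin F,\ |x|\le R-LT,\ t\in[0,T).
$$
A point where $g$ does not jump never belongs to $F$, so the first claim follows by letting $R\to\infty$ and $\eta\to0$. The second follows from \eqref{ae}, because the jumps of $u_0$ are countable.
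\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, {\it Front propagation and phase field theory}, SIAM J. Control Optim. {\bf 31} (1993), 439--469.

\bibitem{BJ} E. N. Barron and R. Jensen, {\it Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians}, Comm. Partial Differential Equations {\bf 15} (1990), 1713--1742.

\bibitem{BSTT1} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei, {\it Discontinuous viscosity solutions of first order Hamilton-Jacobi equations}, arXiv:1906.05625. Statement numbers refer to the arXiv version.

\bibitem{BSTT2} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei, {\it Discontinuous solutions of Hamilton-Jacobi equations versus Radon measure-valued solutions of scalar conservation laws: disappearance of singularities}, J. Dynam. Differential Equations {\bf 35} (2023), 455--491.

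\bibitem{CHR} J. A. Carrillo, K. Hopf and J. L. Rodrigo, {\it On the singularity formation and relaxation to equilibrium in 1D Fokker-Planck model with superlinear drift}, arXiv:1901.11098.

\bibitem{CS} G.-Q. Chen and B. Su, {\it Discontinuous solutions for Hamilton-Jacobi equations: uniqueness and regularity}, Discrete Contin. Dyn. Syst. {\bf 9} (2003), 167--192.

\bibitem{CEL} M. G. Crandall, L. C. Evans and P.-L. Lions, {\it Some properties of viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. {\bf 282} (1984), 487--502.

\bibitem{CL} M. G. Crandall and P.-L. Lions, {\it Viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. {\bf 277} (1983), 1--42.

\bibitem{GS} Y. Giga and M.-H. Sato, {\it A level set approach to semicontinuous viscosity solutions for Cauchy problems}, Comm. Partial Differential Equations {\bf 26} (2001), 813--839.

\bibitem{I1} H. Ishii, {\it Uniqueness of unbounded viscosity solution of Hamilton-Jacobi equations}, Indiana Univ. Math. J. {\bf 33} (1984), 721--748.

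\bibitem{I2} H. Ishii, {\it Perron's method for Hamilton-Jacobi equations}, Duke Math. J. {\bf 55} (1987), 369--384.

\bibitem{So} H. M. Soner, {\it Optimal control with state-space constraint I}, SIAM J. Control Optim. {\bf 24} (1986), 552--561.

\end{thebibliography}

\end{document}
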